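\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Bp}[1]{B^{1/2}_{#1,\infty}}
\newcommand{\BPhi}{B^{1/2}_{\Phi_2,\infty}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Besov regularity of vector-valued Brownian motions]
{A short proof of the Besov regularity of vector-valued Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hyt\"onen and Veraar on the Besov and
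Besov--Orlicz regularity of a Brownian motion $W$ in a Banach space, including
the two-sided estimates, with universal constants, for the expected norms. All
upper bounds come from one variance estimate, applied to a single function built
from the moments of $W(1)$. The necessary comparison of Gaussian moments is
obtained by rotating two independent copies. No isoperimetric or concentration
inequality is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The paths of a standard Brownian motion on $[0,1]$ are H\"older continuous of
every order below $\frac12$, but not of order $\frac12$. The endpoint can be
reached if the increments are measured by integrals instead of suprema.
Ciesielski \cite{Cie,Cie2} showed that almost every path lies in $\Bp{p}$ for
each finite $p$, and in the smaller Besov--Orlicz space $\BPhi$, where
$\Phi_2(x)=e^{x^2}-1$. Roynette \cite{Roy} determined which Besov spaces contain
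the paths. These works rely on series expansions; a recent account of that method
is given by Kempka, Schneider and Vyb\'iral \cite{KSV}.

Hyt\"onen and Veraar \cite[Theorems 4.1 and 6.1]{HV} treated a non-zero Brownian
motion $W$ in an arbitrary Banach space $X$. For $p,q\in[1,\infty)$ they proved
that
\begin{equation}\label{eq:intro1}
  W\in\BPhi\subset\Bp{p},\qquad W\notin B^{1/2}_{p,q}\qquad\text{a.s.},
\end{equation}
and that
\begin{equation}\label{eq:intro2}
  \E\|W\|_{\Bp{p}}\eqsim(\E\|W(1)\|^p)^{1/p},\qquad
  \E\|W\|_{\BPhi}\eqsim\E\|W(1)\|.
\end{equation}
Here $\eqsim$ stands for inequalities in both directions, with constants that do
not depend on $X$, $W$ or $p$. Their proof of \eqref{eq:intro1} combines a
variance estimate for each power of the increments with a Borel--Cantelli
argument over all scales and powers. The upper bounds in \eqref{eq:intro2} need a
second and longer argument. Gaussian concentration is used to bound suprema of
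Gaussian vectors by a norm in an Orlicz sequence space, and the weak variances
entering that norm are computed through the Cameron--Martin space and stochastic
integration.

Two later works are close to ours. Ondrej\'at and Veraar \cite{OV} extended the
variance method to stochastic integrals in $2$-smooth spaces, with moment bounds
of order $\sqrt p$. Mies \cite{Mies} estimated the Orlicz modulus directly and,
by chaining, found its exact upper limit at small scales, a finer question which
we do not consider.

\medskip

In this note the upper bounds in \eqref{eq:intro1} and \eqref{eq:intro2} are
obtained in one step. Put $c_p=(\E\|W(1)\|^p)^{1/p}$. We apply the variance
estimate to the function
\[
  F(x)=\sum_{k\ge1}\Big(\frac{x}{6c_k}\Big)^k .
\]
This produces one random variable $M\ge1$, with $\E M\le4$, such that
\begin{equation}\label{eq:intro3}
  \|W\|_{\Bp{k}}\le 12\,c_k\,M^{1/k}\qquad\text{for all integers }k\ge1 .
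\end{equation}
What makes the choice of $F$ work is the inequality $c_{2p}\le c_1+\sqrt2\,c_p$,
whose proof takes a few lines.

The ingredients have the following origins. The variance estimate is that of
\cite[Theorem 4.1]{HV}, written for a general function; time averages of general
functions of normalized increments were studied earlier by Wschebor and by
Aza\"is and Wschebor \cite{Ws,AW}. Bounding the supremum over scales by a square
sum is taken from \cite[Theorem 3.2]{OV}. The rotation behind the moment
inequality is Fernique's \cite{Fer}. Our contribution is the observation that,
with the above $F$, these suffice for the sharp estimates \eqref{eq:intro2}. In
particular, the estimate for Gaussian suprema in \cite[Theorem 3.1]{HV} is no
longer needed, and we do not reprove it.

Section~\ref{sec:prel} fixes the definitions, and Section~\ref{sec:gauss}
contains the moment inequality. In Section~\ref{sec:paths} we prove
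\eqref{eq:intro1}--\eqref{eq:intro3}. In Section~\ref{sec:law} we deduce the
remaining results of \cite{HV} on Brownian motion: as a random element of the
above spaces, $W$ is Gaussian and exponentially square integrable, but not tight.

\section{Preliminaries}\label{sec:prel}

\subsection{Besov spaces}
Let $X$ be a real Banach space. Put $I_0=(0,1)$ and $I_n=(0,1-2^{-n})$ for
$n\ge1$. For $f:(0,1)\to X$ define $D_nf:I_n\to X$ by
\[
  D_0f=f,\qquad D_nf(t)=2^{n/2}\big(f(t+2^{-n})-f(t)\big)\quad(n\ge1).
\]
For $p\in[1,\infty)$ and $q\in[1,\infty]$, the spaces
$B^{1/2}_{p,q}=B^{1/2}_{p,q}(0,1;X)$ and $\BPhi=\BPhi(0,1;X)$ are defined by the
finiteness of
\begin{align*}
  \|f\|_{B^{1/2}_{p,q}}
   &=\|D_0f\|_{L^p(I_0;X)}
     +\big\|\big(\|D_nf\|_{L^p(I_n;X)}\big)_{n\ge1}\big\|_{\ell^q},\\
  \|f\|_{\BPhi}&=\sup_{k=1,2,\dots}k^{-1/2}\|f\|_{\Bp{k}} .
\end{align*}
These are exactly the norms used in \cite[Section 2.3]{HV}, where their
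equivalence with the other customary norms is discussed. Since $|I_n|\le1$, the
norm $\|f\|_{\Bp{p}}$ is non-decreasing in $p$. In particular,
$\BPhi\subset\Bp{p}$ for every $p\in[1,\infty)$.

\subsection{Gaussian random variables and Brownian motions}
All random objects live on a complete probability space. A strongly measurable
$X$-valued random variable $\xi$ is \emph{centered Gaussian} if $\lb\xi,x^*\rb$
is centered Gaussian for each $x^*\in X^*$. We use two classical facts about such
variables.
\begin{itemize}
\item[(G1)] If $\xi'$ is an independent copy of $\xi$, then $(\xi+\xi')/\sqrt2$
and $(\xi-\xi')/\sqrt2$ are again two independent copies of $\xi$. This is seen
by comparing characteristic functionals.
\item[(G2)] $\E\|\xi\|<\infty$. This is a weak form of Fernique's theorem
\cite{Fer}, which states that $\E\exp(\e\|\xi\|^2)<\infty$ for some $\e>0$.
\end{itemize}

An $X$-valued \emph{Brownian motion} is a strongly measurable process
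$(W(t))_{t\in[0,1]}$ with $W(0)=0$ and independent increments, such that $W(1)$
is centered Gaussian and $W(t)-W(s)$ has the law of $\sqrt{t-s}\,W(1)$ for $s<t$.
As in \cite{HV}, we may take $X$ separable and the paths continuous. From now on
$W$ is assumed to be non-zero; for $W=0$ the upper bounds below are trivial.

\section{A doubling estimate for Gaussian moments}\label{sec:gauss}

The estimates \eqref{eq:moments} below are well known, with unspecified
constants, as consequences of Gaussian concentration (see
\cite[Chapter 3]{LeTa}). They also follow directly from Fernique's rotation.

\begin{lemma}\label{lem:doubling}
Let $\xi$ be an $X$-valued centered Gaussian random variable, and put
$c_p=(\E\|\xi\|^p)^{1/p}$. For every $p\in[1,\infty)$ we have
$c_{2p}\le c_1+\sqrt2\,c_p$. Consequently,
\begin{equation}\label{eq:moments}
  c_{2p}\le3c_p\qquad\text{and}\qquad c_p\le5\sqrt p\,c_1<\infty .
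\end{equation}
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. The number
$\big|\|\xi\|-\|\xi'\|\big|$ is at most $\|\xi+\xi'\|$, and also at most
$\|\xi-\xi'\|$. By (G2), Jensen's inequality in $\xi'$, and (G1),
\[
  \E\big|\|\xi\|-c_1\big|^{2p}
  \le\E\big|\|\xi\|-\|\xi'\|\big|^{2p}
  \le\E\big(\|\xi+\xi'\|^p\,\|\xi-\xi'\|^p\big)
  =2^pc_p^{2p}.
\]
Hence $c_{2p}\le c_1+\sqrt2\,c_p\le3c_p$. Iteration gives
$c_{2^j}\le c_1\sum_{i=0}^j2^{i/2}\le(2+\sqrt2)\,2^{j/2}c_1$. The last estimate
in \eqref{eq:moments} follows by choosing $j\geq0$ with $p\le2^j<2p$.
\end{proof}

\section{Regularity and moment estimates for Brownian paths}\label{sec:paths}

In the rest of the paper $c_p=(\E\|W(1)\|^p)^{1/p}$, so that $0<c_p<\infty$. The
following is the main theorem. It contains \cite[Theorems 4.1 and 6.1]{HV}.

\begin{theorem}\label{thm:main}
Let $W$ be a non-zero Brownian motion in a Banach space $X$, and let
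$p,q\in[1,\infty)$. Almost surely,
\[
  W\in\BPhi\subset\Bp{p}\qquad\text{and}\qquad W\notin B^{1/2}_{p,q}.
\]
Moreover,
\[
  c_p\le\E\|W\|_{\Bp{p}}\le144\,c_p,\qquad
  c_1\le\E\|W\|_{\BPhi}\le240\,c_1,
\]
and both lower bounds hold almost surely without the expectations.
\end{theorem}

The proof rests on the fact that increments over disjoint intervals are
uncorrelated, whatever function is applied to them.

\begin{lemma}\label{lem:average}
Let $F:[0,\infty)\to[0,\infty]$ be non-decreasing, and suppose that
$v:=(\E F(\|W(1)\|)^2)^{1/2}<\infty$. Put
\[
  A_n=\int_{I_n}F(\|D_nW(t)\|)\,dt,\qquad n\ge0 .
\]
Then $A_n\to\E F(\|W(1)\|)$ almost surely, and $\E\sup_{n\ge0}A_n\le3v$.
\end{lemma}

\begin{proof}
Write $U_n(t)=F(\|D_nW(t)\|)$. The variable $D_nW(t)$ has the law of $W(1)$ if
$n\ge1$, and that of $\sqrt t\,W(1)$ if $n=0$. Thus $\E U_n(t)^2\le v^2$ and
$\E A_n\le v$. If $s,t\in I_n$ and $|s-t|\ge2^{-n}$, which cannot happen for
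$n=0$, then $U_n(s)$ and $U_n(t)$ are independent. Therefore
\[
  \Var A_n=\int_{I_n}\int_{I_n}\Cov\big(U_n(s),U_n(t)\big)\,ds\,dt
  \le2^{1-n}v^2 .
\]
It follows that $S=\big(\sum_{n\ge0}(A_n-\E A_n)^2\big)^{1/2}$ satisfies
$\E S^2\le4v^2$. Since $\sup_nA_n\le v+S$, this proves the second claim. The
first holds because $S<\infty$ almost surely and
$\E A_n=(1-2^{-n})\,\E F(\|W(1)\|)$ for $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $F(x)=x^p$, Lemma~\ref{lem:average} gives $\|D_nW\|_{L^p(I_n;X)}\to c_p>0$
almost surely. Hence, almost surely, $W\notin B^{1/2}_{p,q}$ and
$\|W\|_{\Bp{p}}\ge c_p$. The case $p=1$ gives $\|W\|_{\BPhi}\ge c_1$.

For the upper bounds take $F(x)=\sum_{k\ge1}(x/(6c_k))^k$. By the triangle
inequality in $L^2$ and \eqref{eq:moments},
\[
  v\le\sum_{k\ge1}\Big(\frac{c_{2k}}{6c_k}\Big)^k\le\sum_{k\ge1}2^{-k}=1 .
\]
By Lemma~\ref{lem:average}, the variable $M=\max\{1,\sup_nA_n\}$ has $\E M\le4$.
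Keeping only the $k$th term of $F$, we get
$\|D_nW\|_{L^k(I_n;X)}^k\le(6c_k)^kM$ for all $n\ge0$. Thus
\begin{equation}\label{eq:key}
  \|W\|_{\Bp{k}}\le12\,c_k\,M^{1/k},\qquad k=1,2,\dots
\end{equation}
Now $M^{1/k}\le M$, while \eqref{eq:moments} gives
$c_{\lceil p\rceil}\le c_{2p}\le3c_p$ and $c_k\le5\sqrt k\,c_1$. Hence
\[
  \|W\|_{\Bp{p}}\le\|W\|_{\Bp{\lceil p\rceil}}\le36\,c_pM,\qquad
  \|W\|_{\BPhi}\le60\,c_1M .
\]
Taking expectations finishes the proof.
\end{proof}

\begin{remark}
If only the almost sure statement \eqref{eq:intro1} is wanted,
Section~\ref{sec:gauss} can be skipped. By Fernique's theorem,
Lemma~\ref{lem:average} applies to all powers, and to $F(x)=\exp(\e x^2)$ for
small $\e>0$. The latter choice gives
$\sup_n\int_{I_n}\exp(\e\|D_nW(t)\|^2)\,dt<\infty$ almost surely. This implies
$W\in\BPhi$, because $x^{2k}\le(k/\e)^k\exp(\e x^2)$.
\end{remark}

\section{The law of a Brownian motion on Besov spaces}\label{sec:law}

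We finish by recovering \cite[Theorem 5.1]{HV}. The almost sure lower bounds
stated there are already part of Theorem~\ref{thm:main}. Following
\cite{LeTa,HV}, a map $\xi$ into a possibly non-separable Banach space $B$ is
called centered Gaussian if there is a countable set $\mathcal N\subset B^*$
with $\|f\|_B=\sup_{\Lambda\in\mathcal N}|\Lambda f|$ for all $f\in B$, such that
$\Lambda\xi$ is a centered Gaussian variable for each $\Lambda$ in the linear
span of $\mathcal N$.

\begin{theorem}\label{thm:law}
Let $W$ be a non-zero Brownian motion in $X$, and let $B$ be $\BPhi$ or $\Bp{p}$
with $p\in[1,\infty)$. Then $W$ is a centered Gaussian random variable in $B$,
and
\begin{equation}\label{eq:exp}
  \E\exp\Big(\frac{\|W\|_{\BPhi}^2}{(60\,e\,c_1)^2}\Big)\le4e .
\end{equation}
Every compact set $K\subset B$ has $\P(W\in K)=0$, so $W$ is not tight.
\end{theorem}

\begin{proof}
For each $n\geq0$ choose a dense sequence of step functions in $L^p(I_n;X)$. By
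the Hahn--Banach theorem, each of them is normed by an $X^*$-valued step function
in the unit ball of $L^{p'}(I_n;X^*)$. Let $\mathcal G_n$ be the countable set of
these norming functions. The functionals
\[
  f\mapsto\int_{I_0}\lb f,g\rb\,dt+\int_{I_n}\lb D_nf,h\rb\,dt,
  \qquad n\ge1,\ g\in\mathcal G_0,\ h\in\mathcal G_n,
\]
form a norming set for $\Bp{p}$. Multiplying them by $p^{-1/2}$ and taking the
union over integers $p\geq1$, we obtain one for $\BPhi$. Every linear combination
of these functionals has the form $f\mapsto\int_0^1\lb f,\phi\rb\,dt$ with a step
function $\phi$. Its value at $W$ is the limit of Riemann sums which are centered
Gaussian, and so is itself centered Gaussian.

To prove \eqref{eq:exp}, let $M$ be as in \eqref{eq:key} and put
$j=\lfloor1+\log M\rfloor$, so that $M^{1/j}\le e$. For every integer $k\geq1$,
\eqref{eq:key} and \eqref{eq:moments} give
\[
  \|W\|_{\Bp{k}}\le\|W\|_{\Bp{jk}}\le60\,e\,c_1\sqrt{jk}.
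\]
Hence the exponential in \eqref{eq:exp} is at most $e^j\le eM$, and $\E M\le4$.

Finally, let $W'$ be an independent copy of $W$. Then $(W-W')/\sqrt2$ is a
Brownian motion with the same law as $W$, so $\|W-W'\|_B\ge\sqrt2\,c_1$ almost
surely by Theorem~\ref{thm:main}. For every $f\in B$ it follows that
\[
  \P\big(\|W-f\|_B\le c_1/2\big)^2\le\P\big(\|W-W'\|_B\le c_1\big)=0 .
\]
A compact set is covered by finitely many balls of radius $c_1/2$, which proves
the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
J.-M. Aza\"is and M. Wschebor,
\emph{Almost sure oscillation of certain random processes},
Bernoulli \textbf{2} (1996), 257--270.

\bibitem{Cie}
Z. Ciesielski,
\emph{Modulus of smoothness of the Brownian paths in the $L^p$ norm},
Constructive Theory of Functions (Varna, 1991), 71--75.

\bibitem{Cie2}
Z. Ciesielski,
\emph{Orlicz spaces, spline systems, and Brownian motion},
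Constr. Approx. \textbf{9} (1993), 191--208.

\bibitem{Fer}
X. Fernique,
\emph{Int\'egrabilit\'e des vecteurs gaussiens},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1698--A1699.

\bibitem{HV}
T. Hyt\"onen and M. Veraar,
\emph{On Besov regularity of Brownian motions in infinite dimensions},
Probab. Math. Statist. \textbf{28} (2008), 143--162; arXiv:0801.2959.

\bibitem{KSV}
H. Kempka, C. Schneider and J. Vyb\'iral,
\emph{Path regularity of Brownian motion and Brownian sheet},
arXiv:2202.10114.

\bibitem{LeTa}
M. Ledoux and M. Talagrand,
\emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{Mies}
F. Mies,
\emph{Besov-Orlicz moduli of Brownian motion and polygonal partial sum
processes}, arXiv:2603.25966.

\bibitem{OV}
M. Ondrej\'at and M. Veraar,
\emph{On temporal regularity of stochastic convolutions in $2$-smooth Banach
spaces}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020),
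1792--1808; arXiv:1901.01018.

\bibitem{Roy}
B. Roynette,
\emph{Mouvement brownien et espaces de Besov},
Stochastics Stochastics Rep. \textbf{43} (1993), 221--260.

\bibitem{Ws}
M. Wschebor,
\emph{Sur les accroissements du processus de Wiener},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 1293--1296.

\end{thebibliography}

\end{document}
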